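\documentclass{article}
\usepackage{amsmath,amssymb,float}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Corollary}{Corollary}
\def\A{{\cal A}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\newcommand{\proof}{\noindent {\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\floatstyle{boxed}
\newfloat{Algorithm}{bt}{lop}
\floatname{Algorithm}{Algorithm}

\begin{document}
\title{The leading term of quantum search with variable times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In search with variable times, we look for a marked item among $n$ items, and
checking item $i$ takes $t_i$ steps. The worst-case complexity of this problem
is known up to constant factors. For one marked item, we determine its leading
term, as a function of the times and of the success probability.

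Let $T=t_1^2+\ldots+t_n^2$. If the times are known, the best success
probability after $Q\leq\frac{\pi}{2}\sqrt T$ steps is
$\sin^2(Q/\sqrt{T}+O(t_{\max}/\sqrt{T}))$. If they are unknown, the same law
holds asymptotically with $\sqrt T$ replaced by
$\Lambda=\sum_{s\geq 1}\sqrt{|\{i:t_i\geq s\}|}$. One algorithm attains it
without any information about the times, and no algorithm does better even if
it is given upper bounds on the sorted times. In terms of $T$, the worst-case
cost of success probability $p$ is
$(\frac12\arcsin\sqrt p+o(1))\sqrt{T\ln n}$ when $n$ and $T/n$ grow. We also
obtain variable time amplitude amplification with an optimal leading constant.
\end{abstract}

\section{Introduction}

Grover's algorithm \cite{Grover} finds the marked item among $n$ items with
about $\frac{\pi}{4}\sqrt n$ queries. Here we know more than the order of
growth. Zalka \cite{Zalka} proved that, up to this number of queries, no
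algorithm has a higher success probability than Grover's.

In applications, a query is a computation whose length may depend on the item.
Ambainis \cite{Amb} introduced search with variable times to describe this
situation. Let $t_i$ be the time for checking item $i$, let
$T=t_1^2+\ldots+t_n^2$ and let $t_{\max}=\max_i t_i$. He showed that the
complexity is $\Theta(\sqrt T)$ if the times are known, and
$O(\sqrt T\log^2T\log^2\log T)$ if they are not. The second bound was improved
to $O(\sqrt T\log^{1.5}T)$ in \cite{Amb12} and to $O(\sqrt T\log n)$ by
Ambainis, Kokainis and Vihrovs \cite{AKV}, who also proved a worst-case lower
bound of $\Omega(\sqrt{T\log T})$. Quantum walks closed the gap
\cite{Jeffery,Vihrovs}: given estimates of $T$ and $t_{\max}$, the worst-case
complexity is $\Theta(\sqrt{T\log\min(n,t_{\max})})$. Further derivations of
such bounds appear in \cite{BJY,JMN}. These results leave the constant factors
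open.

In this paper, we prove an analogue of Zalka's theorem for variable times. As
in that theorem, there is one marked item. Let
\[ N(s)=|\{i:t_i\geq s\}|,\qquad \Lambda=\sum_{s\geq1}\sqrt{N(s)} .\]
We have a result for each of the two settings.
\begin{enumerate}
\item
If the times are known, the best success probability $P$ with $Q$ steps
satisfies
\[ \arcsin\sqrt{P}=\min\left\{\frac{Q}{\sqrt T},\frac{\pi}{2}\right\}
+O\left(\frac{t_{\max}}{\sqrt T}\right), \]
with an absolute constant in the error term (Theorems \ref{thm:known} and
\ref{thm:lower}(a)).
\item
For $0\leq\theta\leq\frac\pi2$ and $\epsilon>0$, there is an algorithm that is
told nothing about the times and, with probability at least
$\sin^2\theta-\epsilon$, finds the marked item within
$(\theta+\epsilon)\Lambda+C_\epsilon t_{\max}$ steps (Theorem
\ref{thm:unknown}). Success probability $\sin^2\theta$ requires
$(\theta-\epsilon)\Lambda-C_\epsilon t_{\max}$ steps, even for an algorithm that
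is designed for the inputs whose sorted times are bounded by one given list
$t_1,\ldots,t_n$ (Theorem \ref{thm:lower}(b)).
\end{enumerate}
Thus, when $t_{\max}$ is small compared with the main term, the cost of
near-certain success is $\frac\pi2\sqrt T$ with known times and
$\frac\pi2\Lambda$ with unknown times. If only $\sum_i t_i^2\leq T$ is promised,
and $n$ and $T/n$ are large, it is $\frac\pi4\sqrt{T\ln n}$. Corollary
\ref{cor:worst} also gives the dependence on a bound for $t_{\max}$.

For $t_i=1$, our constant is twice Grover's. This is because a Grover query runs
the checking procedure and then reverses it, to erase its workspace. Our lower
bound shows that this factor of 2 is necessary.

We apply the same method to variable time amplitude amplification
\cite{Amb12,CGJ,LS}. When the success probability and bounds on the stopping
probabilities are known, we obtain an optimal leading constant (Theorem
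\ref{thm:vtaa}).

Our algorithms use Szegedy's walk \cite{Szegedy} on a weighted star of paths.
This graph, with weights that depend on the time step, is due to Jeffery
\cite{Jeffery} and Vihrovs \cite{Vihrovs}, who build on Belovs \cite{Belovs}. If
$N(s)$ is known, a suitable choice of weights in their method already gives the
order $O(\Lambda)$. They detect a marked item by phase estimation. We instead run
the walk from its stationary state and show that it is close to a rotation in a
plane. We also show that the weights can be learned at a negligible cost.

The lower bound combines the adversary method for unitary oracles
\cite{Amb00,Belovs15} with the angle argument of Dohotaru and H\o yer \cite{DH}.
Its new part is an adversary operator that cuts one computation at one time step.
The closest work on exact constants that we know is by Kimmel, Lin and Lin
\cite{KLL}. They study search with two oracles of different costs and prove exact
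optimality within a restricted class of algorithms.

\section{Model}

The bit $x_i$ is computed by an algorithm $\A_i$, which is a sequence of
unitaries $\A_i^{(1)},\A_i^{(2)},\ldots$ on a work register. A part of this
register holds the answer, which is $0$, $1$ or $*$ (``still running''). Every
$\A_i$ starts in the same basis state $\ket{\psi_0}$, and $\ket{\psi_{i,s}}$
denotes its state after $s$ steps. The answer in $\ket{\psi_{i,s}}$ is $*$ for
$s<t_i$ and $x_i$ for $s\geq t_i\geq 1$. For $s>t_i$, we have $\A_i^{(s)}=I$.
Nothing else is assumed about the $\A_i$.

Exactly one item $m$ is {\em marked} ($x_m=1$), and our task is to output $m$.
The reduction in \cite{Amb} from several marked items to one loses a constant
factor, so our sharp bounds are only for one marked item.

One {\em step} of a search algorithm applies $\A_i^{(s)}$ or its inverse, where
$i$, $s$ and the direction may be in superposition. We count steps and do not
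charge for other operations. This is the formal model of \cite{Amb}, with
inverses made explicit, and the query model of \cite{Jeffery,Vihrovs}. Details
are in the appendix. A call that runs the $\A_i$ for time $t$, as in \cite{AKV},
takes $t$ steps, so our lower bounds also apply to algorithms built from such
calls.

{\bf Known vs.\ unknown times.}
With known times, the algorithm may depend on $t_1,\ldots,t_n$. With unknown
times, our algorithm depends only on $n$ and the accuracy parameters. For the
lower bound we allow more. An input is {\em dominated} by a list
$t_1,\ldots,t_n$ if, for every $s$, at most $N(s)$ of its items take time $s$ or
more. The algorithm may depend on the list, and has to work on the inputs
dominated by it.

\section{Methods and subroutines}

\subsection{Quantum walks on spiders}
\label{sec:walk}

A {\em spider} is a tree that consists of a root $\rho$ and paths ({\em legs})
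that start at $\rho$. The $s^{\rm th}$ edge of leg $i$ has a weight $w_{i,s}>0$.
Let
\[ W_i=\sum_s w_{i,s},\quad R_i=\sum_s\frac{1}{w_{i,s}},\quad W=\sum_iW_i,
\quad \kappa=\max_i W_iR_i .\]
By the Cauchy--Schwarz inequality, $\kappa\geq1$. At most one leg is marked. We
denote it by $m$ and call its last vertex the marked vertex. For real functions
$g,h$ on the vertices, let
\begin{align*}
\langle g,h\rangle&=\sum_{e=uv}w_e\bigl(g(u)h(u)+g(v)h(v)\bigr),\\
\E(g,h)&=\sum_{e=uv}w_e\bigl(g(u)-g(v)\bigr)\bigl(h(u)-h(v)\bigr).
\end{align*}
We write $\|h\|^2=\langle h,h\rangle$ and $\E(h)=\E(h,h)$. The part of $\E(h)$
that comes from leg $i$ is $\E_i(h)$.

\begin{Claim}
\label{claim:hardy}
If $g(\rho)=0$, then $\|g\|^2\leq2\kappa\,\E(g)$.
\end{Claim}

\proof
By the Cauchy--Schwarz inequality, $g(v)^2\leq R_i\E_i(g)$ for $v$ on leg $i$.
So this leg contributes at most $2W_iR_i\E_i(g)$ to $\|g\|^2$.
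\qed

The walk has a basis state $\ket{v,e}$ for each edge $e$ and each endpoint $v$ of
$e$. Let $S$ swap the two states of each edge. The map
\[ h\mapsto\ket h=\sum_e\sum_{v\in e}\sqrt{w_e}\,h(v)\ket{v,e} \]
is an isometry. For a space of functions $\F$, let $C$ be the reflection that
fixes the states $\ket h$, $h\in\F$, and negates their orthogonal complement. One
iteration of the walk is $U=SC$. In the {\em plain walk}, $\F$ contains all
functions. In the {\em search walk}, it contains those that vanish at the marked
vertex. The {\em stationary state} $\ket\Phi$ is the state of the constant
function $1/\sqrt{2W}$.

The next claim is the form of Szegedy's spectral lemma \cite{Szegedy} that we
need.

\begin{Claim}
\label{claim:spectral}
Let $h\in\F$, $\|h\|=1$ and $\E(g,h)=(1-\cos\varphi)\langle g,h\rangle$ for all
$g\in\F$. If $0<\varphi<\pi$, then
\[ U^k\ket h=\cos\left((k-\tfrac12)\varphi\right)\ket a+
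\sin\left((k-\tfrac12)\varphi\right)\ket b ,\]
where $\ket a$ and $\ket b$ are $S\ket h+\ket h$ and $S\ket h-\ket h$, normalized.
If $\varphi\in\{0,\pi\}$, then $U\ket h=\cos\varphi\ket h$.
\end{Claim}

\proof
For $g\in\F$, we have
$\bra gS\ket h=\langle g,h\rangle-\E(g,h)=\cos\varphi\,\langle g,h\rangle$.
Therefore, $CS\ket h=2\cos\varphi\ket h-S\ket h$. It follows that
$U\ket h=S\ket h$ and $US\ket h=2\cos\varphi\,S\ket h-\ket h$. The angle between
$\ket h$ and $S\ket h$ is $\varphi$, so $U$ rotates their plane by $\varphi$.
\qed

{\bf Implementation.}
Leg $i$ represents the computation $\A_i$. The two states of its $s^{\rm th}$
edge, at the inner and the outer endpoint, are
\[ \ket{i,s,+}\ket{\psi_{i,s-1}}\quad\mbox{and}\quad
\ket{i,s,-}\ket{\psi_{i,s}} .\]
To apply $S$, we make one step in the indicated direction and flip the direction.

The reflection $C$ acts separately at each vertex. At the root, it reflects about
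$\sum_i\sqrt{w_{i,1}}\ket{i,1,+}$. At an inner vertex, it reflects about
$\sqrt{w_{i,s}}\ket{i,s,-}+\sqrt{w_{i,s+1}}\ket{i,s+1,+}$. At the end of a leg it
is $+1$, except that the search walk uses $-1$ at the marked vertex. All of this is
free if the ends can be recognized from $i$, $s$ and the answer. Hence {\em one
iteration costs one step}.

We use two rules for ending the legs, given a cutoff $L$. In the {\em unpadded}
spider, a leg ends when $s=L$ or the answer is not $*$. In the {\em padded}
spider, it ends when $s=L$ or the answer is $0$, and it is marked if the answer at
its end is $1$. If $t_m\leq L$, the padded spider has a marked leg of length
exactly $L$.

\subsection{The search walk as a rotation}

If a reversible Markov chain relaxes much faster than it hits a set, the hitting
time is nearly exponential \cite{AB}. The next lemma uses a similar separation of
scales for the quantum walk. Other relations between quantum walks and electrical
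flows are given in \cite{Belovs,Piddock}.

\begin{Lemma}
\label{lem:rotation}
Let $\Omega=\sqrt{WR_m}$ and $\delta=\sqrt\kappa/\Omega$. Suppose that $\delta$ is
below a small absolute constant. There are unit vectors $\ket\Psi$, supported on
leg $m$, and $\ket{\Phi'}$, supported on the other legs, such that the search walk
satisfies
\[ \bigl\|\,U^k\ket\Phi-\cos(k/\Omega)\ket{\Phi'}-\sin(k/\Omega)\ket\Psi\,\bigr\|
=O(\delta)\qquad\mbox{for } 0\leq k\leq2\Omega .\]
\end{Lemma}

\proof
Note that $1/\Omega\leq\delta$ and $W_m\leq\kappa/R_m=\delta^2W$. Let $h$ minimize
$\E$ over the unit vectors in $\F$, with $h(\rho)\geq0$, and let
$\E(h)=\mu=1-\cos\varphi$. Then $h$ satisfies the equation in Claim
\ref{claim:spectral}.

We first find $\varphi$. Consider the function that is 1 at the root and on the
unmarked legs, and drops by $1/(w_{m,s}R_m)$ along the $s^{\rm th}$ edge of leg
$m$. It belongs to $\F$, its energy $\E$ is $1/R_m$, and its squared norm is at
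least $2(W-W_m)$. Hence
\[ \mu\leq\frac{1}{2\Omega^2(1-\delta^2)} .\]
By Claim \ref{claim:hardy}, $\|h-h(\rho)\|^2\leq2\kappa\mu=O(\delta^2)$. Therefore,
\begin{equation}
\label{eq:flat}
h(\rho)\sqrt{2W}=1+O(\delta),\qquad \|\ket h-\ket\Phi\|=O(\delta).
\end{equation}
Since $h$ vanishes at the end of leg $m$, the Cauchy--Schwarz inequality gives
$\mu\geq h(\rho)^2/R_m=(1-O(\delta))/(2\Omega^2)$. The two bounds on $\mu$ imply
$\varphi=(1+O(\delta))/\Omega$.

Next, we locate the vector $\ket b$ of Claim \ref{claim:spectral}. Its squared
norm outside leg $m$ is $\mu'/\mu$, where $\mu'=\sum_{i\neq m}\E_i(h)$. Let $g$ be
$h-h(\rho)$ on the unmarked legs and 0 on leg $m$. Then $g\in\F$, $g(\rho)=0$ and
$\E(g)=\E(g,h)=\mu'$. By Claim \ref{claim:hardy},
\[ \mu'=\mu\langle g,h\rangle\leq\mu\sqrt{2\kappa\mu'} .\]
So $\mu'/\mu\leq2\kappa\mu=O(\delta^2)$, and $\ket b$ is within $O(\delta)$ of a
unit vector $\ket\Psi$ on leg $m$.

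Finally, $\ket a$ is within $\varphi$ of $\ket h$, and the squared norm of
$\ket\Phi$ on leg $m$ is $W_m/W\leq\delta^2$. By (\ref{eq:flat}), $\ket a$ is within
$O(\delta)$ of a unit vector $\ket{\Phi'}$ on the other legs. For $k\leq2\Omega$, we
have $(k-\frac12)\varphi=k/\Omega+O(\delta)$. The lemma follows from Claim
\ref{claim:spectral} and (\ref{eq:flat}).
\qed

\subsection{Preparing the stationary state}

If the times are unknown, then so are $\ket\Phi$ and $W$. We obtain both by adding
a {\em dummy edge}, as in \cite{Belovs}. This is an unmarked leg with a single edge
whose weight $z$ we choose. Adding it does not change $\kappa$.

\begin{Lemma}
\label{lem:filter}
On a spider with a dummy edge of weight $z$, there is a procedure
{\bf Filter}$(k)$ that makes at most $k$ steps and accepts or rejects. The
unnormalized state in which it accepts is within $2\sqrt\kappa/k$ of
$\sqrt{z/(2W)}\,\ket\Phi$. Here $W$ includes $z$.
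\end{Lemma}

\proof
We start in the basis state $\ket\sigma$ at the outer end of the dummy edge. We
prepare a counter in the uniform superposition over $j\in\{0,\ldots,k-1\}$, apply
$j$ iterations of the plain walk, and accept if the counter is still in the uniform
superposition. The accepting state is $\frac1k\sum_jU^j\ket\sigma$.

The state $\ket\sigma$ has the form $\ket h$. We expand $h$ in orthonormal
eigenfunctions of $\E$, whose eigenvalues $1-\cos\varphi$ lie in $[0,2]$. The
constant eigenfunction contributes $\sqrt{z/(2W)}\ket\Phi$, which is fixed by $U$.
Any other eigenfunction $g$ is orthogonal to the constants, so Claim
\ref{claim:hardy} gives
\[ 1\leq\|g-g(\rho)\|^2\leq2\kappa(1-\cos\varphi)=4\kappa\sin^2(\varphi/2).\]
By Claim \ref{claim:spectral}, the rest of $\ket\sigma$ lies in the span of
eigenvectors of $U$ with eigenvalues $e^{\pm i\varphi}$ for such $\varphi$. On this
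span, $\frac1k\sum_jU^j$ has norm at most
$\max_\varphi 1/(k\sin(\varphi/2))\leq2\sqrt\kappa/k$.
\qed

\begin{Lemma}
\label{lem:search}
For every $\eta\in(0,1)$, there is $\delta_0>0$ with the following property.
Suppose that we are given $\theta\in[0,\frac\pi2]$ and numbers $\bar W,R$ such that
$W\leq\bar W$ and $\kappa\leq\delta_0^2\bar WR$. Then there is a procedure that
makes at most $(\theta+\eta)\sqrt{\bar WR}$ steps. If the spider has a marked leg
with $R_m=R$, the procedure ends on that leg with probability at least
$\sin^2\theta-\eta$.
\end{Lemma}

\proof
Let $\alpha$ be a small constant times $\eta$. We add a dummy edge of weight
$z=\alpha\bar W$. The new total weight $W'$ lies in
$[\alpha\bar W,(1+\alpha)\bar W]$. For an integer $M$, let
$k=\lceil M\delta_0\sqrt{\bar WR}\,\rceil$. By Lemma \ref{lem:filter},
{\bf Filter}$(k)$ accepts with a probability within $4/M$ of
$z/(2W')\geq\alpha/4$. We choose $M$, depending only on $\alpha$, so large that
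each of the following holds with probability at least $1-\alpha$.
\begin{enumerate}
\item
The number of acceptances in $M$ runs gives an estimate $\hat W$ with
$|\hat W-W'|\leq\alpha W'$. We always cap $\hat W$ at $(1+\alpha)\bar W$.
\item
One of $M$ further runs accepts, and leaves a state within $\alpha$ of $\ket\Phi$.
\end{enumerate}
To this state we apply $\lfloor\theta\sqrt{\hat WR}\rfloor$ iterations of the search
walk. In Lemma \ref{lem:rotation}, we have $\delta\leq\delta_0/\sqrt\alpha$, and the
angle of rotation is $\theta+O(\alpha+\delta)$. So we end on the marked leg with
probability at least $\sin^2\theta-O(\alpha+\delta_0/\sqrt\alpha)$. Since
$\delta_0\sqrt{\bar WR}\geq\sqrt\kappa\geq1$, the number of steps is at most
$(4M^2\delta_0+(1+\alpha)\theta)\sqrt{\bar WR}$. Both bounds are as claimed if
$\delta_0$ is small enough.
\qed

\section{Search algorithm: known running times}

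\begin{Theorem}
\label{thm:known}
For any known times $t_1,\ldots,t_n$ and any $Q$, there is an algorithm with at
most $Q$ steps whose success probability $P$ satisfies
\[ \arcsin\sqrt P\geq\min\left\{\frac Q{\sqrt T},\frac\pi2\right\}
-O\left(\frac{t_{\max}}{\sqrt T}\right).\]
\end{Theorem}

\proof
We may assume that $Q\geq t_{\max}$ and that $t_{\max}/\sqrt T$ is small, since
otherwise the bound is trivial. Let leg $i$ have $t_i$ edges, each of weight $t_i$.
Then $W_i=t_i^2$ and $R_i=1$. Hence $\Omega=\sqrt T$ and
$\delta=t_{\max}/\sqrt T$, whichever item is marked. The stationary state is
\[ \ket\Phi=\frac1{\sqrt{2T}}\sum_i\sqrt{t_i}\sum_{s=1}^{t_i}
\bigl(\ket{i,s,+}\ket{\psi_{i,s-1}}+\ket{i,s,-}\ket{\psi_{i,s}}\bigr).\]
We create the superposition in the first three registers for free, and then fill in
the work register with $t_{\max}$ controlled steps. We apply
$k=\min\{Q-t_{\max},\lfloor\frac\pi2\sqrt T\rfloor\}$ iterations of the search walk
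and measure $i$. By Lemma \ref{lem:rotation}, the point $(\sqrt{1-P},\sqrt P)$ is
within $O(\delta)$ of $(\cos(k/\Omega),\sin(k/\Omega))$. Thus
$\arcsin\sqrt P=k/\sqrt T+O(\delta)$.
\qed

In particular, $\sqrt T\arcsin\sqrt p+O(t_{\max})$ steps suffice for any fixed
success probability $p<1$. (If $t_{\max}/\sqrt T$ is too large for this $p$, we
first add unmarked items of time 1, until $\sqrt T$ is a large enough constant times
$t_{\max}$.)

\section{Application: variable time amplitude amplification}

Consider a quantum algorithm $\A=\A^{(L)}\cdots\A^{(1)}$ with a known starting state
$\ket{\psi_0}$, whose branches can stop at different times \cite{Amb12}. We are
given mutually orthogonal projectors $\Pi_1,\ldots,\Pi_L$ and $\Pi_{acc}$, and
$\A\ket{\psi_0}$ lies in the sum of their ranges. The projector $\Pi_t$ stands for
rejecting at step $t$. Every $\A^{(s)}$ with $s>t$ acts as the identity on its
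range. For $\omega\in\{1,\ldots,L,acc\}$, let
$\mu_\omega=\|\Pi_\omega\A\ket{\psi_0}\|^2$.

\begin{Theorem}
\label{thm:vtaa}
Suppose that we know $p=\mu_{acc}>0$ and numbers $P_s\geq1-\sum_{t<s}\mu_t$. For
$\theta\in[0,\frac\pi2]$ and $\epsilon>0$, there is an algorithm with at most
\[ (\theta+\epsilon)\sum_{s=1}^L\sqrt{P_s/p}+C_\epsilon L \]
steps that reports success with probability at least $\sin^2\theta-\epsilon$. In
that case, it outputs exactly the state $\Pi_{acc}\A\ket{\psi_0}/\sqrt p$.
\end{Theorem}

\proof
Take $\delta_0$ from Lemma \ref{lem:search} with $\eta=\epsilon$, and let
$K=\delta_0^{-2}$. Define $\bar N(s)=\max\{P_s/p,K\}$ and
$R=\sum_{s\leq L}\sqrt{\bar N(s)}$.

The spider has one leg for each $\omega$ with $\mu_\omega>0$. Leg $t$ has length
$t$, and the marked leg $acc$ has length $L$. The weights, and the states of the
work register along the legs, are
\[ w_{\omega,s}=\frac{\mu_\omega}{p\sqrt{\bar N(s)}},\qquad
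\ket{\psi_{\omega,s}}=\frac{1}{\sqrt{\mu_\omega}}
\bigl(\A^{(L)}\cdots\A^{(s+1)}\bigr)^{-1}\Pi_\omega\A\ket{\psi_0}.\]
For a fixed $s$, these states are orthonormal, so we need no register for $\omega$.

We check that the walk can be implemented. The swap $S$ is one step of $\A$. At
inner vertices, $C$ depends only on ratios of weights, which do not depend on
$\omega$. At the root, it reflects about
$\sum_\omega\sqrt{w_{\omega,1}}\ket{\psi_{\omega,0}}$, which is a known multiple of
$\ket{\psi_0}$ (plus the known term for a dummy edge). The steps after step $s$ fix
the range of $\Pi_s$. Hence $\ket{\psi_{\omega,s}}$ lies in this range if
$\omega=s$, and is orthogonal to it otherwise. So the ends of the legs are
recognized by the $\Pi_s$ and, at level $L$, by $\Pi_{acc}$.

We have $W\leq\sum_s(P_s/p)/\sqrt{\bar N(s)}\leq R$ and $R_{acc}=R$. Also,
$W_\omega R_\omega\leq(L/\sqrt K)R\leq R^2/K$. We apply Lemma \ref{lem:search} with
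$\bar W=R$. Then we measure $s$ and the direction, finish the computation with at
most $L$ steps, and measure $\Pi_{acc}$. This gives the required state with the
probability of being on the marked leg. Finally,
$R\leq\sum_s\sqrt{P_s/p}+\sqrt KL$.
\qed

The constant $\theta$ cannot be improved. The hard inputs of Section
\ref{sec:lower}, run on a uniform superposition over $i$, form algorithms of this
kind with $p=1/n$ and $P_s=N(s)/n$. Thus Theorem \ref{thm:lower}(b) applies to them.

\section{Search algorithm: unknown running times}

\begin{Theorem}
\label{thm:unknown}
For every $\epsilon>0$, there is $C_\epsilon$ such that the following holds for all
$\theta\in[0,\frac\pi2]$. There is an algorithm that is given no information about
the times and, with probability at least $\sin^2\theta-\epsilon$, outputs the marked
item within
\[ (\theta+\epsilon)\Lambda+C_\epsilon t_{\max} \]
steps.
\end{Theorem}

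\begin{Algorithm}
\begin{enumerate}
\item
Use Lemma \ref{lem:learn} to compute $\bar N$ and $\tau^*$. Write
$R(L)=\sum_{s\leq L}\sqrt{\bar N(s)}$. Let $L=\lceil\eta R(\tau^*)/\sqrt K\rceil$.
\item
Repeat:
\begin{enumerate}
\item
Take the padded spider with cutoff $L$ and weights $w_{i,s}=1/\sqrt{\bar N(s)}$.
Apply Lemma \ref{lem:search} with $R=R(L)$ and $\bar W=(1+1/K)R(L)$, and measure $i$.
\item
Run $\A_i$ for $L$ steps. If the answer is 1, output $i$ and stop.
\item
Double $L$.
\end{enumerate}
\end{enumerate}
\caption{Search without information about the times}
\label{alg:unknown}
\end{Algorithm}

\proof
The weights $w_{i,s}=1/\sqrt{N(s)}$ would give $W\approx R_m\approx\Lambda$. We
first learn approximations of them. This is cheap where $N(s)$ is large, and the
other levels contribute only $O(t_{\max})$ to $\Lambda$.

Let $\eta\leq\frac1{10}$ be a small constant times $\epsilon$, and let
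$\gamma=1+\eta$. Let $K$ be an integer that is large enough in terms of $\eta$. We
may assume that $n\geq K$, since adding $K$ unmarked items of time 1 increases
$\Lambda$ by at most $\sqrt K$.

\begin{Lemma}
\label{lem:learn}
There is a procedure that, with probability at least $1-\eta$, makes at most
$\eta\Lambda$ steps and outputs an integer $\tau^*\geq1$ and a function $\bar N$ such
that
\begin{enumerate}
\item[(a)] $\bar N(s)\geq\max\{N(s),K\}$ for all $s$;
\item[(b)] $\bar N(s)\leq\gamma^2N(s)$ for $s\leq\tau^*$, and
$\bar N(s)\leq\gamma K$ for $s>\tau^*$.
\end{enumerate}
\end{Lemma}

\proof
Let $r_j=n\gamma^{-j}$, and let $J$ be the largest index with $r_J\geq K$. We find
integers $1=\tau_0\leq\tau_1\leq\ldots\leq\tau_J$ with
\begin{equation}
\label{eq:quantile}
N(\tau_j+1)\leq r_j,\qquad N(\tau_j)\geq r_{j+1}.
\end{equation}
For $j=0$, these conditions hold. We set $\tau^*=\tau_J$ and $\bar N(1)=n$. We let
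$\bar N(s)=r_{j-1}$ for $\tau_{j-1}<s\leq\tau_j$, and $\bar N(s)=r_J$ for
$s>\tau_J$. Then (a) and (b) follow from (\ref{eq:quantile}).

Round $j\geq1$ finds $\tau_j$. Assume that the previous rounds were successful, and
write $\tau=\tau_{j-1}$ and $r=r_{j-1}$. For $s\leq\tau$, the value $\bar N(s)$ is
already defined and is at least $r$. Let $B=\sum_{s\leq\tau}\sqrt{\bar N(s)}$. Then
$\tau\sqrt r\leq B\leq\gamma\Lambda$.

We use the unpadded spider with cutoff $\tau+1$. The edges at level $s\leq\tau$ have
weight $1/\sqrt{\bar N(s)}$, and those at level $\tau+1$ have weight $B/r$. We add a
dummy edge of weight $B$. Since $N(\tau+1)\leq r$, we have $B\leq W\leq3B$. For the
leg of each item,
\[ W_i\leq\frac\tau{\sqrt r}+\frac Br\leq\frac{2B}r,\qquad
R_i\leq B+\frac rB\leq2B .\]
Therefore, $\kappa\leq4B^2/r$.

A {\em trial} runs {\bf Filter}$(k)$ and, if it accepts, measures the edge. If the
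filter had no error, a trial would give the dummy edge with probability
$c=B^2/(2W^2)\geq\frac1{18}$, and each edge at level $\tau+1$ with probability $c/r$.
For $s>\tau$, it would thus give the level $\tau+1$ edge of an item with $t_i\geq s$
with probability $cN(s)/r$. By Lemma \ref{lem:filter}, the actual probability of any
event is within $4\sqrt\kappa/k$ of this ideal one. We take $k=O(B/(\eta\sqrt r))$,
so that this error is a small constant times $\eta$.

We perform $M=O(\eta^{-2}\log r)$ trials. Let $f_0$ be the fraction of trials that
give the dummy edge. Let $f(s)$ be the fraction that give the level $\tau+1$ edge of
an item with $t_i\geq s$. Define $\tilde N(s)=rf(s)/f_0$. (If $f_0=0$, we give up.)
By Hoeffding's inequality, for any two fixed values $s>\tau$, with probability at
least $1-1/r$, both satisfy
\begin{equation}
\label{eq:accurate}
|\tilde N(s)-N(s)|<\frac{\eta r}3\leq\frac{r_j-r_{j+1}}2 .
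\end{equation}
Let $\tau_j$ be the least $s\geq\tau$ with $\tilde N(s+1)\leq(r_j+r_{j+1})/2$. We find
it by running the sampled items side by side, in at most $M\tau_j$ steps.

To verify (\ref{eq:quantile}), let $a$ be the least $s\geq\tau$ with
$N(s+1)\leq r_j$, and let $b$ be the least $s\geq\tau$ with $N(s+1)<r_{j+1}$. We use
(\ref{eq:accurate}) at $s=b+1$ and, if $a>\tau$, at $s=a$. Since $\tilde N$ is
non-increasing, we get $a\leq\tau_j\leq b$. Thus $N(\tau_j+1)\leq r_j$ and
$N(\tau_j)\geq N(b)\geq r_{j+1}$. The last inequality follows from the minimality of
$b$ if $b>\tau$, and from $N(\tau_{j-1})\geq r_j$ if $b=\tau$.

We have $\tau_j\leq\Lambda/\sqrt{N(\tau_j)}=O(\Lambda/\sqrt r)$. So the round takes
at most $M(k+\tau_j)=O(\eta^{-3}\Lambda\log r/\sqrt r)$ steps. The values of $r$ form
a geometric sequence with ratio $\gamma$, and are all at least $K$. Hence all rounds
together take $O(\eta^{-4}\Lambda\log K/\sqrt K)$ steps and fail with probability
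$O(1/(\eta K))$. For a large enough $K$, these are at most $\eta\Lambda$ and $\eta$.
\qed

We now analyze Algorithm \ref{alg:unknown}, assuming that Lemma \ref{lem:learn} has
succeeded. By (a), $R(L)\geq\sqrt KL$. The padded spider has at most
$N(s)+1\leq(1+1/K)\bar N(s)$ edges at level $s$, so $W\leq\bar W$. Each leg has
$W_i\leq L/\sqrt K\leq R(L)/K$ and $R_i\leq R(L)$. Therefore, $\kappa\leq R(L)^2/K$,
and Lemma \ref{lem:search} applies when $K\geq\delta_0^{-2}$.

If also $K\geq\eta^{-2}$, one pass through the loop takes at most
$(\theta+O(\eta))R(L)$ steps, including the check. If $L\geq t_{\max}$, the marked leg
has $R_m=R(L)$, and the pass succeeds with probability at least $\sin^2\theta-\eta$.
It remains to bound the time until the end of the first pass with $L\geq t_{\max}$.

Let $B^*=R(\tau^*)$, and let $L_0$ be the first value of $L$. By (b),
$B^*\leq\gamma\Lambda$ and $R(L)\leq B^*+2\sqrt KL$. If $L_0\geq t_{\max}$, we need only
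the first pass, and
\[ R(L_0)\leq(1+2\eta)\gamma\Lambda+2\sqrt K .\]
If $L_0<t_{\max}$, we use $B^*\leq\sqrt KL_0/\eta$. It gives $R(L)=O(\sqrt KL/\eta)$ in
every pass, so the passes with $L<2t_{\max}$ take $O(\sqrt Kt_{\max}/\eta)$ steps in
total. In both cases, with probability at least $\sin^2\theta-2\eta$, the algorithm
outputs $m$ within $(\theta+O(\eta))\Lambda+O(\sqrt Kt_{\max}/\eta)$ steps.
\qed

To compare this bound with the earlier ones, we express the largest possible
$\Lambda$ in terms of $T$.

\begin{Claim}
\label{claim:worst}
Let $t^*$ be a positive integer and let $n\leq T\leq n(t^*)^2$. Define
$r_0=\lceil T/(t^*)^2\rceil$ and $\nu=n/r_0$. As $\nu\to\infty$ and $T/n\to\infty$, the
maximum of $\Lambda$ over the lists with $\sum_it_i^2\leq T$ and $t_{\max}\leq t^*$ is
$(\frac12+o(1))\sqrt{T\ln\nu}$.
\end{Claim}

\proof
Sort the times so that $t_1\geq\ldots\geq t_n$. Then
$\Lambda=\sum_rt_r(\sqrt r-\sqrt{r-1})$. The first $r_0$ terms contribute at most
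$\sqrt T$ if $r_0=1$, and at most $t^*\sqrt{r_0}\leq\sqrt{2T}$ otherwise. For $r>r_0$, we
use $(\sqrt r-\sqrt{r-1})^2\leq\frac1{4(r-1)}$ and the Cauchy--Schwarz inequality. These
terms contribute at most $\frac12\sqrt{T(1+\ln\nu)}$.

For the other direction, let $c^2=(T-n)/(1+\ln\nu)$ and
\[ t_r=\max\left\{1,\left\lfloor c/\sqrt{\max(r,r_0)}\right\rfloor\right\}.\]
Then $t_r\leq t^*$ and $\sum_rt_r^2\leq n+c^2(1+\ln\nu)=T$. For
$r_0<r\leq n/\ln^2\nu$, the ratio $c/\sqrt r$ tends to infinity uniformly, so
$t_r=(1-o(1))c/\sqrt r$. Since $\sqrt r-\sqrt{r-1}\geq\frac1{2\sqrt r}$, these terms alone
contribute $(\frac12-o(1))c\ln\nu=(\frac12-o(1))\sqrt{T\ln\nu}$.
\qed

\section{Search lower bound}
\label{sec:lower}

\begin{Theorem}
\label{thm:lower}
Let $t_1,\ldots,t_n$ be positive integers. Consider an algorithm with $Q$ steps, which may
depend on them.
\begin{enumerate}
\item[(a)]
If it succeeds with probability at least $p$ on all inputs in which each item $i$ takes
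time $t_i$, then $Q\geq\sqrt T\arcsin\sqrt p-O(t_{\max})$.
\item[(b)]
If it succeeds with probability at least $p$ on all inputs dominated by
$t_1,\ldots,t_n$, then
$Q\geq(\arcsin\sqrt p-\epsilon)\Lambda-C_\epsilon t_{\max}$ for every $\epsilon>0$.
\end{enumerate}
\end{Theorem}

\proof
Both parts follow from one bound for independent random times.

\begin{Lemma}
\label{lem:lower}
For each $i$, let $D_i$ be a distribution on $\{1,\ldots,L_i\}$ with
$p_{i,s}=\Pr_{t\sim D_i}[t\geq s]>0$ for $s\leq L_i$. Let
\[ \lambda_i=\sum_{s=1}^{L_i}\sqrt{p_{i,s}},\qquad\lambda^2=\sum_i\lambda_i^2,\qquad
L=\max_iL_i .\]
Mark item $m$ with probability $\lambda_m^2/\lambda^2$ and give it time $L_m$. Draw the time
of each other item $i$ independently from $D_i$. There are random algorithms $\A_i$ with
these answers and times on which any search with $Q$ steps has an average success
probability $P$ that satisfies
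\[ Q\geq\lambda\arcsin\sqrt P-O(L).\]
\end{Lemma}

For (a), let $D_i$ be concentrated on $L_i=t_i$. Then $\lambda=\sqrt T$.

For (b), let $\eta>0$ be small, and choose $K$ with
$\sum_{r\geq K}e^{-\eta^2r/2}\leq\eta$. If $n<K$, then $\Lambda\leq\sqrt Kt_{\max}$ and there is
nothing to prove. Otherwise, let $L$ be the largest $s$ with $N(s)\geq K$. All items get the
same distribution on $\{1,\ldots,L\}$, with $p_{i,1}=1$ and $p_{i,s}=(1-\eta)N(s)/n$ for
$2\leq s\leq L$. Then
\[ \lambda\geq(1-\eta)(\Lambda-\sqrt Kt_{\max}).\]
The input can fail to be dominated only if, for some $2\leq s\leq L$, at least $r=N(s)$
unmarked items take time $s$ or more. Their expected number is at most $(1-\eta)r$, so the
Chernoff bound gives a probability of at most $e^{-\eta^2r/2}$. For each value $r\geq K$, it
suffices to consider the least $s\geq2$ with $N(s)=r$. Hence the input is dominated with
probability at least $1-\eta$, and $P\geq(1-\eta)p$. This implies
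$\arcsin\sqrt P\geq\arcsin\sqrt p-O(\sqrt\eta)$, and (b) follows. We now prove the lemma.
\qed

\proof [of Lemma \ref{lem:lower}]
Let $\delta=L/\lambda$. We may assume that $\delta\leq\frac1{100}$ and $Q\leq\frac\pi2\lambda$.

{\bf Hard inputs.}
We give the intermediate states secret random names, in the spirit of \cite{CCD}. Fix an
integer $q\geq49\lambda^2$. The basis states of the work register are triples $(c,s,y)$, where
$c$ is the answer. For an item with time $t$ and answer $x$, choose $y_1,\ldots,y_t$
independently and uniformly from $\{1,\ldots,q\}$. Define
\[ a_0=(*,0,0),\qquad a_s=(*,s,y_s)\ \mbox{ for }0<s<t,\qquad a_t=(x,t,y_t).\]
The computation starts in $a_0$. Step $s\leq t$ swaps $a_{s-1}$ with $a_s$ and fixes all other
basis states. Later steps are the identity. Each step is its own inverse.

Let $Y$ be the random input of the lemma. For comparison, let $X$ be a random input with no
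marked item, in which every item $i$ has a time drawn from $D_i$. Let $\cal X$ and
${\cal Y}=\bigoplus_m{\cal Y}_m$ be Hilbert spaces whose bases are the possible values of $X$
and $Y$, the latter grouped by the marked item. Define
\[ \ket u=\sum_X\sqrt{\Pr[X]}\ket X,\quad \ket{v_m}=\sum_Y\sqrt{\Pr[Y|m]}\ket Y,\quad
\ket v=\sum_m\frac{\lambda_m}\lambda\ket{v_m}.\]

{\bf Cutting a computation.}
Fix $m$ and $s\leq L_m$. A {\em past} $\xi$ consists of the times and names of all items other
than $m$, together with the names $y_1,\ldots,y_{s-1}$ of item $m$. The past has the same
distribution in $X$, given that item $m$ takes time at least $s$, and in $Y$, given that $m$
is marked. We define
\[ V_{m,s}\ket\xi=\sum_X\sqrt{\Pr[X|\xi,\,t_m\geq s]}\ket X,\qquad
V'_{m,s}\ket\xi=\sum_Y\sqrt{\Pr[Y|\xi,\,m]}\ket Y .\]
Different pasts give disjoint supports, so both maps are isometries. We have
$V_{m,s}^\dagger\ket u=\sqrt{p_{m,s}}\sum_\xi\sqrt{\Pr[\xi]}\ket\xi$, and therefore
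$V'_{m,s}V_{m,s}^\dagger\ket u=\sqrt{p_{m,s}}\ket{v_m}$. Our adversary operator is
\[ \Gamma=\sum_m\Gamma_m,\qquad
\Gamma_m=\frac1\lambda\sum_{s=1}^{L_m}V'_{m,s}V_{m,s}^\dagger .\]
It satisfies $\Gamma\ket u=\ket v$ and $\|\Gamma_m\|\leq\delta$.

We run the search algorithm with an extra register that holds the input. Let $O$ and $O'$ be
one step, controlled by an input register in $\cal X$ and in $\cal Y$, respectively. On
$\cal Y$, let $\Pi$ project on the states in which the index register $i$ of the algorithm
holds the marked item. The $\Gamma_m$ have orthogonal ranges, and $\Pi$ pairs them with
orthogonal values of $i$. Hence
\begin{equation}
\label{eq:small}
\|\Pi\Gamma\|\leq\delta .
\end{equation}

\begin{Claim}
\label{claim:step}
Let $\Delta=O'\Gamma-\Gamma O$. Then $\Delta=\Pi\Delta$ and $\|\Delta\|\leq(1+\delta)/\lambda$.
\end{Claim}

\proof
The operator $\Delta$ is block diagonal in the choice of the item $i$ and of the step number
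$r$. We fix such a block, and consider the contribution of one pair $(m,s)$. Write
$V=V_{m,s}$ and $V'=V'_{m,s}$, and define
\[ G=V^\dagger OV,\quad G'=V'^\dagger O'V',\quad F=OV-VG,\quad F'=O'V'-V'G' .\]
The operators $G$ and $G'$ are block diagonal in $\xi$. Their blocks are the conditional
expectations of the matrix $\A_i^{(r)}$. Since $O$ is Hermitian and unitary,
$V^\dagger F=0$ and $F^\dagger F=I-G^2$. The same holds for $V',F',G'$. Expanding,
\[ O'V'V^\dagger-V'V^\dagger O=V'(G'-G)V^\dagger+F'V^\dagger-V'F^\dagger .\]
The last two terms have orthogonal ranges, and so do their adjoints. Therefore,
\begin{equation}
\label{eq:comm}
\|O'V'V^\dagger-V'V^\dagger O\|\leq\|G'-G\|+\max\{\|F\|,\|F'\|\}.
\end{equation}
We recall that the swap of basis states $a$ and $b$ is
$I-(\ket a-\ket b)(\bra a-\bra b)$. There are three cases.
\begin{enumerate}
\item
$m\neq i$ or $r<s$. The past determines $\A_i^{(r)}$, in the same way on both sides. So $G=G'$
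is unitary, and (\ref{eq:comm}) is 0.
\item
$m=i$ and $r=s$. The past determines $a=a_{s-1}$, and $b=a_s$ takes each value with
probability at most $1/q$. Thus $\|\mathbb E\ket b\|\leq1/\sqrt q$ and
$\|\mathbb E\ket b\bra b\|\leq1/q$. Each block of $G$ or $G'$ is within $3/\sqrt q$ of
$I-\ket a\bra a$. Since $\|F\|,\|F'\|\leq1$, (\ref{eq:comm}) is at most $1+6/\sqrt q$.
\item
$m=i$ and $r>s$. The step is the identity or swaps two states $a,b$, both of which contain a
uniformly random name that is not in the past. Using
$(\ket a-\ket b)(\bra a-\bra b)\preceq2\ket a\bra a+2\ket b\bra b$, we get
$0\preceq I-G\preceq\frac4qI$, and the same for $G'$. Hence $\|G'-G\|\leq4/q$ and
$\|F\|^2,\|F'\|^2\leq8/q$. So (\ref{eq:comm}) is at most $7/\sqrt q$.
\end{enumerate}
Only $m=i$ contributes, which shows that $\Delta=\Pi\Delta$. Summing over $s$, the norm of
the block is at most $(1+7L/\sqrt q)/\lambda\leq(1+\delta)/\lambda$.
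\qed

{\bf Bounding the angle.}
Let $\zeta_k$ and $\chi_k$ be the states after $k$ steps and the unitary $U_k$ that follows
them, when the input register starts in $\ket u$ and in $\ket v$, respectively. Let
$\phi_k=\Gamma\zeta_k$. Since $\Gamma$ commutes with the $U_k$, we have $\phi_0=\chi_0$ and
\[ \chi_{k+1}=U_{k+1}O'\chi_k,\qquad\phi_{k+1}=U_{k+1}(O'\phi_k-\Delta\zeta_k).\]
Let $\beta=(1+\delta)/\lambda$. Note that $\beta\leq2\delta$. The projector $\Pi$ commutes with
$O'$, so Claim \ref{claim:step} and (\ref{eq:small}) give
\[ |\langle O'\phi_k,\Delta\zeta_k\rangle|\leq\|\Pi\phi_k\|\,\|\Delta\zeta_k\|\leq\delta\beta .\]
Therefore, $\|\phi_k\|^2\geq1-2k\delta\beta\geq1-4\delta$ for all $k\leq Q$.

The angle $\arccos(|\langle\phi,\chi\rangle|/(\|\phi\|\|\chi\|))$ satisfies the triangle
inequality and is preserved by unitaries. In one step, the angle between $\phi_k$ and
$\chi_k$ thus grows by at most
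\[ \arcsin\frac\beta{\|\phi_k\|}=\frac{1+O(\delta)}\lambda .\]
After $Q$ steps, it is at most $Q/\lambda+O(\delta)$. By (\ref{eq:small}), the angle between
$\phi_Q$ and the kernel of $\Pi$ is $O(\delta)$. The output is read from the index register, so
the angle between $\chi_Q$ and this kernel is $\arcsin\sqrt P$. We conclude that
$\arcsin\sqrt P\leq Q/\lambda+O(\delta)$.
\qed

\begin{Corollary}
\label{cor:worst}
Fix $0<p<1$. Suppose that the times are unknown, $\sum_it_i^2\leq T$ and $t_{\max}\leq t^*$.
With the notation and in the limit of Claim \ref{claim:worst}, the number of steps that is
necessary and sufficient for success probability $p$ is
\[ \left(\tfrac12\arcsin\sqrt p+o(1)\right)\sqrt{T\ln\nu}.\]
If there is no separate bound on $t_{\max}$, this holds with $\nu=n$.
\end{Corollary}

\proof
We have $t_{\max}\leq\sqrt T=o(\sqrt{T\ln\nu})$. The upper bound follows from Theorem
\ref{thm:unknown}, with $\theta$ slightly larger than $\arcsin\sqrt p$, and Claim
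\ref{claim:worst}. For the lower bound, we apply Theorem \ref{thm:lower}(b) to a list that
maximizes $\Lambda$. Every input dominated by this list satisfies both constraints. For the
last statement, take $t^*=\lceil\sqrt T\rceil$.
\qed

\section{Conclusion}

We have shown that search with variable times follows Grover's $\sin^2$ law. The time scale is
$\sqrt T$ if the times are known and $\Lambda$ if they are not, and in the second case the
optimum can be reached without any advance information.

Several questions remain. We have not determined the leading constant when the number of marked
items is unknown, or when one item takes a constant fraction of the total time. For unknown
times, our lower bound treats the list as an upper bound, and we do not know if the constant
stays the same when the sorted times are promised exactly. It would also be interesting to
reduce the error term for unknown times to $O(t_{\max})$, and to find the leading terms for
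counting and for finding several items.

\begin{appendix}

\section{Formal definition of our model}

A search algorithm acts on basis states $\ket{i,s,b}\ket w\ket z$. Here $i$ is an item,
$s\geq0$ is a step number, $b\in\{+,-\}$ is a direction, $w$ is the work register and $z$ is
private memory. The dimension of the work register is arbitrary and is known to the algorithm.
We set $\A_i^{(0)}=I$, which allows controlled steps. The extra index $i=0$, with
$\A_0^{(s)}=I$, is available for a dummy edge. One step is the unitary
\[ O=\sum_{i,s,b}\ket{i,s,b}\bra{i,s,b}\otimes\bigl(\A_i^{(s)}\bigr)^{b}\otimes I ,\]
where the exponent $b$ stands for $\pm1$. An algorithm with $Q$ steps applies
\[ U_Q\,O\,U_{Q-1}\cdots U_1\,O\,U_0 \]
to a fixed state and measures $i$. The unitaries $U_k$ do not depend on the input. The success
probability on a class of inputs is the minimum over all valid $\A_1,\ldots,\A_n$ in the class.

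Several computations can be run side by side, by swapping the work register with parts of the
private memory. Intermediate measurements and classical randomness can be deferred to the end.
An algorithm with a random running time, such as Algorithm \ref{alg:unknown}, becomes an
algorithm of the above form if we stop it after $Q$ steps.

\end{appendix}

\end{document}
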